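\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Singular invariant curves]{Singular invariant curves of automorphisms of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a closed analytic curve in $\C^2$, not assumed to be
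algebraic, with a singular point $p$ that is not an ordinary node. We prove
that the holomorphic automorphisms of $\C^2$ preserving $\Gamma$ and $p$
form a finite group, unless a global change of coordinates makes $\Gamma$ a
weighted homogeneous algebraic curve and makes all these automorphisms
linear. Consequently the curves of fixed points of an automorphism other
than the identity have only nodes, and a curve such as the cusp contains no
limit curve of an invariant Fatou component, in contrast with the case of
endomorphisms. From the singular point we construct, by $L^2$ methods on a
cyclic cover, a meromorphic function and a measure on all of $\C^2$ that
every automorphism in the group multiplies by constants. This construction
works in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a holomorphic automorphism of $\C^2$. Its \emph{Fatou components}
are the maximal domains on which the iterates $F^n$, $n\ge0$, form a normal
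family, divergence to infinity being allowed. A component is
\emph{recurrent} if some orbit starting in it accumulates inside it. A
\emph{limit map} is a $\C^2$-valued limit of iterates $F^{n_j}$,
$n_j\to\infty$, on a component. We call the image of a limit map of rank one
on an invariant component a \emph{limit curve}. To classify invariant Fatou
components one needs to know which limit curves exist.

Recurrent components are described in \cite{FS95}, \cite{ABFP19} and
\cite{BT26}, and the non-recurrent components of sufficiently dissipative
polynomial automorphisms in \cite{LP14}. Most of what is known about
non-recurrent components of transcendental automorphisms comes from
examples. Components with a line as limit curve appear in \cite{JL04} and
\cite{BTBP21}. By blowing up the attracting point of a component
$\C\times\C^*$ from \cite{BRS21}, Reppekus \cite{Rep19} obtains a punctured
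line. For endomorphisms, \cite{BTFP15} realises the regular part of an
arbitrary analytic curve, and \cite[Section~4.1.3]{Rep23} lists the
corresponding problem for automorphisms as open.

The examples in \cite{BRS21} and \cite{Rep19} rest on the flexibility of
$\Aut(\C^2)$. Every invertible finite jet is the jet of an automorphism
\cite{For99}, and by Varolin's work \cite{Var01} one can in addition keep a
line fixed, as is done in \cite{Rep19}. Algebraic subvarieties of $\C^d$ of
codimension at least two can be kept fixed as well, however singular they
are (see \cite{FK22}). For curves in $\C^2$ the known restrictions are of a
global nature. Polynomial automorphisms preserving an algebraic curve are
classified in \cite{BS15} (see also \cite{FM89} and \cite{LZ83}), holomorphic
flows are studied in \cite{Suz77}, and subvarieties with non-extendable
automorphisms are constructed in \cite{DKW99}.

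Here we find an obstruction that depends on a single germ of the curve. It
requires no growth condition on the curve or on the automorphism.

\begin{defn}
A \emph{closed curve} is a closed analytic subset of $\C^2$ of pure dimension
one, possibly with infinitely many irreducible components. A singular point
is a \emph{node} if the curve consists there of two smooth transverse
branches, and is \emph{degenerate} otherwise. A polynomial $P$ is
\emph{weighted homogeneous} if $P\circ D_\tau=\tau^\kappa P$ for all
$\tau\in\C^*$, where
\[
D_\tau(x,y)=(\tau^\alpha x,\tau^\beta y)
\]
and $\alpha,\beta,\kappa$ are positive integers.
\end{defn}

Our main result is:

\begin{thm}\label{thm:main}
Let $\Gamma\subseteq\C^2$ be a closed curve with a degenerate singular point
$p$, and let
\[
G=\{F\in\Aut(\C^2)\mid F(\Gamma)=\Gamma,\ F(p)=p\}.
\]
Then either $G$ is finite, or there is $L\in\Aut(\C^2)$ such that
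\begin{enumerate}
\item $L(\Gamma)$ is the zero set of a weighted homogeneous polynomial,
\item $LGL^{-1}$ is a linear group containing the corresponding group
$\{D_\tau\}_{\tau\in\C^*}$ as a central subgroup of finite index.
\end{enumerate}
\end{thm}

Curves of fixed points are automatically closed. We therefore obtain a local
restriction that holds for all automorphisms:

\begin{cor}\label{cor:fixed}
If $F\in\Aut(\C^2)$ is not the identity, then the one-dimensional part of its
set of fixed points has no singularities other than nodes.
\end{cor}

For instance, the germ $(z,w)\mapsto(z+w^2-z^3,w)$ is not conjugate to the
germ of any automorphism, although each of its jets is the jet of one. For
Fatou components we get:

\begin{cor}\label{cor:fatou}
Suppose that $F\in\Aut(\C^2)$ has a Fatou component with a limit map of rank
one, or a non-recurrent Fatou component containing a point whose orbit does
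not tend to infinity. Then no degenerate singular point of a closed
$F$-invariant curve is periodic.

In particular, an irreducible closed curve with a finite, non-zero number of
degenerate singular points contains no limit curve of any automorphism of
$\C^2$.
\end{cor}

So the realisation theorem of \cite{BTFP15} fails for automorphisms, for the
cusp $w^2=z^3$ as well as for its transcendental analogues. The corollary
also shows that at most two branches of closed invariant curves pass through
the attracting point of a component as in \cite{BRS21}, and that they are
smooth and transverse.

\begin{rem}
None of the hypotheses can be dropped.
\begin{enumerate}
\item Nodes do occur. The maps $(ze^{f(zw)},we^{-f(zw)})$, with $f$ entire
and $f(0)=0$, fix $\{zw=0\}$ pointwise. The map $(z,e^zw)$ fixes the nodal
curve $\{w(e^z-1)=0\}$, which contains its limit curve
$\{\Re z<0\}\times\{0\}$.
\item The curve must be closed. A H\'enon map with a fixed point of
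multipliers $a^2,a^3$, $0<|a|<1$, is linearisable on the basin, so it has
invariant cusps there.
\item The point must be periodic. The curve $w^2=\sin^3z$ is invariant under
a translation.
\end{enumerate}
Our method gives no information on nodal or non-closed curves, so it does
not complete the classification of limit curves.
\end{rem}

Part of the argument is independent of the dimension. Let $u$ be a reduced
equation of a hypersurface in $\C^d$. Its \emph{log canonical threshold} at
$p$ is
\[
c_0=\sup\{c>0\mid |u|^{-2c}\text{ is integrable near }p\},
\]
see \cite{Kol97}. At a point of multiplicity $m$ one has $c_0\le d/m$. A
degenerate double point of a plane curve is equivalent to $w^2=z^n$ with
$n\ge3$, and there $c_0=1/2+1/n$. Thus $c_0<1$ at every degenerate singular
point of a plane curve.

\begin{thm}\label{thm:higher}
Let $d\ge2$ and let $F\in\Aut(\C^d)$ fix pointwise a closed analytic
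hypersurface $\Gamma$ with an isolated singular point $p$.
\begin{enumerate}
\item If $c_0<1$ at $p$, then $F$ has a non-constant invariant meromorphic
function and almost every point of $\C^d$ is recurrent. In particular no open
set is attracted to $\Gamma$.
\item If $p$ has multiplicity at least $d+2$, then $F=\id$.
\end{enumerate}
\end{thm}

\subsection*{Outline}
In Section~\ref{sec:forms} we produce holomorphic forms on a cyclic cover
that have a prescribed singularity over $p$ and are square integrable at
infinity. In Section~\ref{sec:function} we single out canonical forms of
this kind, derive from them an eigenfunction $\Phi$ and an eigenmeasure $\mu$
for the whole group $G$, and prove Theorem~\ref{thm:higher}.

In dimension two, $\mu$ induces flat metrics of finite area on almost all
level curves of $\Phi$. We use these in Section~\ref{sec:levels} to show that
only finitely many elements of $G$ preserve $\Phi$. Sections~\ref{sec:contr}
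and~\ref{sec:rot} treat the cases in which $G$ contracts or rotates $\Phi$,
and Section~\ref{sec:end} finishes the proofs.

\subsection*{Conventions}
We take $p=0$ and write $dV$ for Lebesgue measure. We fix an entire function
$u$ that vanishes exactly on $\Gamma$, to order one on each component, and
put
\[
\|g\|_{c,E}^2=\int_E|g|^2|u|^{-2c}\,dV,\qquad \|g\|_c=\|g\|_{c,\C^d}.
\]
The letter $B$ denotes a sufficiently small ball centred at $0$.

\section{Forms with prescribed principal part}\label{sec:forms}

In this section and the next, $\Gamma\subseteq\C^d$, $d\ge2$, is a closed
analytic hypersurface with an isolated singular point at $0$.

We need to solve a $\dbar$-equation without any weight, since a weight would
not be invariant under automorphisms. This is possible when the right hand
side is $\partial$-exact. The lemma below is a standard piece of $L^2$ Hodge
theory. The K\"ahler identities serve a similar purpose in Enoki's proof
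\cite{Eno93} of Koll\'ar's injectivity theorem.

\begin{lem}\label{lem:dbar}
Let $M$ be a complete K\"ahler manifold of dimension $d$ and let $\gamma$ be
a smooth compactly supported $(d-1,1)$-form with $\dbar\partial\gamma=0$.
Then there is a square integrable $(d,0)$-form $\xi$ with
$\dbar\xi=\partial\gamma$.
\end{lem}

\begin{proof}
Let $v$ be a smooth compactly supported $(d,1)$-form. Then $\partial v=0$, so
the identity $\Delta_\partial=\Delta_{\dbar}$ gives
$\|\partial^*v\|^2=\|\dbar v\|^2+\|\dbar^*v\|^2$. Hence
\begin{equation}\label{eq:apriori}
|\langle v,\partial\gamma\rangle|^2=|\langle\partial^*v,\gamma\rangle|^2
\le\|\gamma\|^2\bigl(\|\dbar v\|^2+\|\dbar^*v\|^2\bigr).
\end{equation}
As the metric is complete, such forms are dense in
$\operatorname{Dom}\dbar\cap\operatorname{Dom}\dbar^*$ for the graph norm
\cite[Chapter~VIII, Section~3]{Dem12}. So the outer inequality in
\eqref{eq:apriori} holds on that space.

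Write $v\in\operatorname{Dom}\dbar^*$ as $v_1+v_2$ with $v_1\in\ker\dbar$ and
$v_2\perp\ker\dbar$. Then $\dbar^*v_2=0$ and $v_2\perp\partial\gamma$.
Applying \eqref{eq:apriori} to $v_1$ gives
$|\langle v,\partial\gamma\rangle|\le\|\gamma\|\,\|\dbar^*v\|$, and $\xi$
exists by the Hahn--Banach theorem.
\end{proof}

\begin{prop}\label{prop:principal}
Let $N$ be a sufficiently large prime and let $c=a/N$ with an integer
$0<a<N$. For every polynomial $g_0$ there is an entire function $g$ such
that, for all small $B$,
\[
\|g-g_0\|_{c,B}<\infty\qquad\text{and}\qquad\|g\|_{c,\C^d\setminus B}<\infty.
\]
\end{prop}

\begin{proof}
Let $X=\{(z,y)\in\C^{d+1}\mid y^N=u(z)\}$ and let $M$ be its regular part.
The complement of an analytic set in $\C^{d+1}$ has a complete K\"ahler
metric \cite{Gra56}. Since $M$ is a closed submanifold of
$\C^{d+1}\setminus\operatorname{Sing}X$, it has one too.

The origin is an isolated singular point of $X$. By the theorem of
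Sebastiani and Thom \cite{ST71}, the monodromy eigenvalues of $y^N-u(z)$ are
the products of the monodromy eigenvalues of $u$ with the $N$-th roots of
unity other than $1$. For all but finitely many primes $N$, none of these
products is $1$. The Wang sequence then shows that the link of $X$ at the
origin is a rational homology sphere of dimension $2d-1$
\cite[Section~8]{Mil68}. So the intersection $U$ of $X$ with a small ball
satisfies $H^d(U\setminus\{0\},\C)=0$.

Put $dz=dz_1\wedge\dots\wedge dz_d$. On $M$ this form vanishes to order $N-1$
along $\{y=0\}$, so $\eta_0=g_0\,y^{-a}dz$ is holomorphic on $M$. It is
closed, hence $\eta_0=d\theta$ on $U\setminus\{0\}$ for a smooth form
$\theta$. Let $\chi$ be a cut-off function with compact support in $U$ that
equals $1$ near the origin, and extend $\beta=d(\chi\theta)$ by zero to $M$.

Near the origin $\beta=\eta_0$ has type $(d,0)$. Therefore its component
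$\gamma=\beta^{d-1,1}$ has compact support in $M$. The $(d,1)$-component of
$d\beta=0$ reads
\[
\dbar\beta^{d,0}+\partial\gamma=0.
\]
Thus Lemma~\ref{lem:dbar} applies, and $\eta=\beta^{d,0}+\xi$ is a
holomorphic $d$-form on $M$. It is square integrable outside every
neighbourhood of the origin, and $\eta-\eta_0$ is square integrable near the
origin.

The $L^2$ norm of a $(d,0)$-form does not depend on the metric. So both
properties survive when we project $\eta$ to the eigenspace of the deck group
of $X\to\C^d$ that contains $y^{-a}dz$. After this projection
$\eta=g\,y^{-a}dz$, where $g$ is holomorphic on $\C^d\setminus\Gamma$ and
satisfies the two estimates. These show that $g$ is locally square integrable
on $\C^d$, so it extends holomorphically across $\Gamma$.
\end{proof}

\section{The eigenfunction}\label{sec:function}

From now on we assume $c_0<1$, and $G$ is the group of automorphisms of
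$\C^d$ preserving $\Gamma$ and $0$. For exponents slightly larger than $c_0$
we make a canonical choice in Proposition~\ref{prop:principal}.

\begin{lem}\label{lem:gap}
There is $c_1\in(c_0,1)$ such that $|z|\,|u|^{-2c}$ is integrable near $0$
for all $0<c<c_1$.
\end{lem}

\begin{proof}
Take a log resolution of $u$ and of the maximal ideal of $0$ over a small
ball, which is an isomorphism away from $0$. Let $m_E$, $b_E$ and $a_E$ be
the orders of $u$, of the maximal ideal and of the Jacobian along a divisor
$E$. The integral converges if $b_E+2a_E-2cm_E>-2$ for all $E$. On the strict
transform of $\Gamma$ this means $c<1$. On each of the finitely many
exceptional divisors we have $b_E\ge1$ and $a_E+1\ge c_0m_E$, so it suffices
that $c<c_0+1/(2m_E)$.
\end{proof}

For $F\in G$ we can write $u\circ F=e^{\varphi}u$ with $\varphi$ entire.
Define
\[
T_cg=(g\circ F)\cdot\Jac F\cdot e^{-c\varphi}.
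\]
Then, for all entire $g$ and $h$,
\begin{equation}\label{eq:pullback}
T_cg\,\overline{T_ch}\,|u|^{-2c}dV=F^*\bigl(g\bar h\,|u|^{-2c}dV\bigr).
\end{equation}

\begin{lem}\label{lem:canonical}
Let $c\in(c_0,c_1)$ be as in Proposition~\ref{prop:principal}. There is an
entire function $g_c$ with $g_c(0)=1$ and $\|g_c\|_{c,\C^d\setminus B}<\infty$
for all $B$, such that for every $F\in G$
\begin{equation}\label{eq:gc}
g_c\circ F=\frac{\Jac F(0)}{\Jac F}\,e^{c(\varphi-\varphi(0))}\,g_c.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal E$ be the space of entire $g$ with
$\|g\|_{c,\C^d\setminus B}<\infty$ for all $B$, and let $\mathcal H$ be the
Hilbert space of entire $h$ with $\|h\|_c<\infty$. Since $c>c_0$, and by
Lemma~\ref{lem:gap},
\[
\mathcal H=\{h\in\mathcal E\mid h(0)=0\}.
\]
The Cauchy estimates give $|h(z)|\le C\|h\|_c|z|$ on $B$ for
$h\in\mathcal H$. So, again by Lemma~\ref{lem:gap}, for $g\in\mathcal E$ the
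integral
\[
\langle g,h\rangle=\int_{\C^d}g\bar h\,|u|^{-2c}dV
\]
converges absolutely and is continuous in $h\in\mathcal H$.

Proposition~\ref{prop:principal} with $g_0=1$ gives an element of
$\mathcal E$ with value $1$ at $0$. By the Riesz representation theorem there
is exactly one $g_c\in\mathcal E$ with $g_c(0)=1$ and
$\langle g_c,\mathcal H\rangle=0$. By \eqref{eq:pullback}, the operator $T_c$
maps each of $\mathcal E$ and $\mathcal H$ onto itself and preserves the
pairing. Hence $T_cg_c=(T_cg_c)(0)\,g_c$, which is \eqref{eq:gc}.
\end{proof}

Fix a large prime $N$ and exponents $c=a/N$ and $c'=(a+1)/N$ in $(c_0,c_1)$.
Define
\[
\Phi=u\cdot(g_c/g_{c'})^N,\qquad \mu=|g_c|^2|u|^{-2c}dV.
\]
The function $\Phi$ is meromorphic on $\C^d$, and near $0$ it is a reduced
equation of $\Gamma$. The measure $\mu$ has the same null sets as Lebesgue
measure and is finite outside every neighbourhood of $0$.

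\begin{prop}\label{prop:eigen}
There is a homomorphism $k\colon G\to\C^*$ with $\Phi\circ F=k(F)\,\Phi$. For
every $F\in G$, the measure $F^*\mu$ is a constant multiple of $\mu$. If
$|k(F)|=1$, then $F^*\mu=\mu$ and almost every point is recurrent under $F$.
\end{prop}

\begin{proof}
As $N(c'-c)=1$, equation \eqref{eq:gc} gives
$\Phi\circ F=e^{\varphi(0)}\Phi$. The second claim follows from
\eqref{eq:pullback}, since $g_c$ is an eigenvector of $T_c$.

If $|k(F)|=1$, the sets $\{|\Phi|>\varepsilon\}$ are invariant. They avoid a
neighbourhood of $0$, so for small $\varepsilon>0$ their measure is finite
and positive. This forces $F^*\mu=\mu$. Poincar\'e's recurrence theorem
applies to each of these sets, and their union has full measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
In both cases $c_0<1$. The components of $F-\id$ are divisible by $u$, which
vanishes at least to order two at $0$. So $dF(0)=\id$. Comparing the lowest
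order terms of $\Phi\circ F$ and $\Phi$ gives $k(F)=1$, and (1) follows from
Proposition~\ref{prop:eigen}.

For (2), let $m$ be the multiplicity and choose an exponent
$e\in((d+1)/m,1)$ as in Proposition~\ref{prop:principal}. Since
$|u|\le C|z|^m$, any holomorphic $h$ with $\|h\|_{e,B}<\infty$ vanishes at
$0$ to an order larger than $em-d>1$. We thus obtain entire functions
\[
h_0=1+O(|z|^2),\qquad h_j=z_j+O(|z|^2)\quad(1\le j\le d),
\]
with $\|h_j\|_{e,\C^d\setminus B}<\infty$ for all $B$ and $0\le j\le d$.

Take a small closed affine disc $\Delta$ centred at $0$ with
$\Delta\cap\Gamma=\{0\}$. For small $\varepsilon$, the invariant set
$E=\{|\Phi|>\varepsilon\}$ contains a neighbourhood of $\partial\Delta$. By
\eqref{eq:pullback}, $\|T_e^nh_j\|_{e,E}$ is finite and independent of $n$.
The maximum principle on translates of $\Delta$ shows that the functions
$T_e^nh_j$ are uniformly bounded near $0$.

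Normalise $\varphi(0)=0$. Then $T_e$ is unipotent on each space of finite
jets at $0$, so every Taylor coefficient of $T_e^nh_j$ is a bounded
polynomial in $n$. Hence $T_eh_j=h_j$. The local coordinates $h_j/h_0$ are
therefore invariant under $F$, and $F=\id$.
\end{proof}

\section{The level curves}\label{sec:levels}

For the rest of the paper $d=2$ and $0$ is a degenerate singular point of
$\Gamma$. Then $\Phi$ has an isolated critical point at $0$, with degenerate
Hessian and Milnor number $\nu\ge2$.

Let $Y$ be the set of points where $u\,g_cg_{c'}\ne0$ and $d\Phi\ne0$. It is
the complement of a proper analytic subset of $\C^2$, so it is connected. It
is $G$-invariant by \eqref{eq:gc}, and $Y\cap B=B\setminus\Gamma$. We write
\[
Y_t=Y\cap\{\Phi=t\},\qquad Y[R]=Y\cap\{|\Phi|=R\}.
\]

Near any point of $Y$ there are coordinates $(s,t)$ with $t=\Phi$ in which a
branch of $g_cu^{-c}dz_1\wedge dz_2$ equals $ds\wedge dt$. We call such a
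chart a \emph{box} if its image is a product of two discs, and we call the
level discs of $t$ in it \emph{plaques}. The flat metric $|ds|$ on the curves
$Y_t$ does not depend on the chart, and
\[
\mu(E)=\int_{\C^*}\area(E\cap Y_t)\,dV(t)\qquad\text{for }E\subseteq Y.
\]
We record three properties of these metrics.
\begin{enumerate}
\item[(a)] $Y_t$ has finite area for almost every $t$, because
$\mu\{|\Phi|>\varepsilon\}<\infty$.
\item[(b)] If $|k(F)|=1$, then $F$ maps $Y_t$ isometrically onto
$Y_{k(F)t}$, by Proposition~\ref{prop:eigen}.
\item[(c)] If $V$ is open in $Y$ or in $Y[R]$, then
$t\mapsto\area(V\cap Y_t)$ is lower semicontinuous. Indeed it is the
increasing limit of the continuous functions $t\mapsto\int_{Y_t}\chi_j$,
where the $\chi_j\ge0$ are continuous, have compact support in $V$ and
increase to $1$ on $V$.
\end{enumerate}

We also need an elementary fact about the Taylor series of $\Phi$.

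\begin{lem}\label{lem:monomials}
In any formal coordinates $(x,y)$ at $0$, the series $\Phi$ contains
monomials $x^iy^l$ and $x^{l'}y^j$ with $l,l'\le1$ and $2\le i,j\le\nu+1$.
If all its monomials have the same weight $\kappa>0$ for some real weights
$\alpha,\beta$ of $x,y$, then $\alpha/\kappa$ and $\beta/\kappa$ are positive
rational numbers, and $\Phi$ is a weighted homogeneous polynomial in $x,y$.
\end{lem}

\begin{proof}
The ideal $(\Phi_x,\Phi_y)$ has codimension $\nu$, so it contains $x^\nu$.
Hence $\Phi_x(x,0)$ or $\Phi_y(x,0)$ has order at most $\nu$, which gives a
monomial $x^iy^l$ with $l\le1$ and $i\le\nu+1$. Here $i\ge2$ unless the
monomial is $xy$. If $xy$ occurs, then so does $x^2$, because the Hessian is
degenerate. The second monomial is found symmetrically. Finally, the
equations $i\alpha+l\beta=l'\alpha+j\beta=\kappa$ give
\[
\frac{\alpha}{\kappa}=\frac{j-l}{ij-ll'},\qquad
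\frac{\beta}{\kappa}=\frac{i-l'}{ij-ll'}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:kernel}
The group $G_0=\ker k$ is finite.
\end{prop}

\begin{proof}
Let $F\in G_0$. For small $t\ne0$, the Milnor fibre $M_t=Y_t\cap B$ is
connected and has first Betti number $\nu$ \cite[Sections~6 and~7]{Mil68}. Let
$S_t$ be the component of $Y_t$ that contains it. As $t\to0$, the fibres
$M_t$ contain points tending to $0$, and $F$ maps these points into $M_t$. So
$F(S_t)=S_t$ for all small $t$.

By the maximum principle for $|z|$, the set $S_t\setminus M_t$ has no compact
component. Hence $H_1(M_t)\to H_1(S_t)$ is injective, and the open Riemann
surface $S_t$ has non-abelian fundamental group. Its automorphism group
therefore acts properly discontinuously. If $S_t$ has finite area, then
$F|_{S_t}$ has recurrent points by (b), so it has finite order.

By (a), some iterate $F^n$, $n\ge1$, is the identity on uncountably many of
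the curves $S_t$. A proper analytic subset of $\C^2$ cannot contain them all,
so $F^n=\id$.

Thus each $F\in G_0$ has the form $(\lambda_1x,\lambda_2y)$ in suitable local
coordinates, and $F\mapsto dF(0)$ is injective on $G_0$. Since
$\Phi\circ F=\Phi$, Lemma~\ref{lem:monomials} gives
$\lambda_1^i\lambda_2^l=\lambda_1^{l'}\lambda_2^j=1$. So the order of $F$
divides $ij-ll'$, a positive integer not exceeding $(\nu+1)^2$. By Burnside's
theorem, a subgroup of $\mathrm{GL}_2(\C)$ of finite exponent is finite.
\end{proof}

When $k(G)$ is infinite, we will construct coordinates of the following kind
and then show that they are global.

\begin{defn}
A \emph{homogeneous chart} is an injective holomorphic map
$L\colon\Omega\to\C^2$ on a domain $\Omega\ni0$, with $L(0)=0$, such that on
$\Omega$
\begin{equation}\label{eq:chart}
\Phi=P\circ L,\qquad \mu=C\cdot L^*\bigl(|P|^{-2c}dV\bigr)
\end{equation}
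for a weighted homogeneous polynomial $P$ and a constant $C>0$.
\end{defn}

By analytic continuation it is enough to check \eqref{eq:chart} near $0$.

\begin{lem}\label{lem:chart}
For a homogeneous chart, $\Gamma\cap\Omega=\{P\circ L=0\}$ and
$Y\cap\Omega=\Omega\setminus\Gamma$. For $t\ne0$, the map $L$ embeds
$Y_t\cap\Omega$ isometrically in the smooth curve $\{P=t\}$ with the metric
\[
\sqrt C\,|t|^{-c}|\sigma|,\qquad\sigma=dx\wedge dy/dP.
\]
The area of $\{P=t\}$ is finite and depends continuously on $t\in\C^*$.
\end{lem}

\begin{proof}
By homogeneity, $0$ is the only critical point of $P$, so $P$ is reduced. The
second identity in \eqref{eq:chart} says that $|g_c|/|u/(P\circ L)|^c$ is
continuous and positive. So the order of $g_c$ along any curve in $\Omega$ is
$0$ or $\pm c$, and being an integer it is $0$. Hence $g_c$ and
$u/(P\circ L)$ are units on $\Omega$, and by the first identity so is
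$g_{c'}$. The statements on $\Gamma$, $Y$ and the metric follow.

For $0<e<1$ the measure $|P|^{-2e}dV$ is locally finite away from $0$, and
pulling it back by $D_2$ multiplies it by $4^{\alpha+\beta-e\kappa}$. For
$c_0<e<c$ it is infinite near $0$. So $\alpha+\beta\le e\kappa<c\kappa$, and
$|P|^{-2c}dV$ is finite outside every neighbourhood of $0$. Thus almost all
curves $\{P=t\}$ have finite area. The maps $D_\tau$ permute these curves
transitively and multiply $\sigma$ by $\tau^{\alpha+\beta-\kappa}$, which
gives the last claim.
\end{proof}

\section{Contractions}\label{sec:contr}

We first treat the case in which $k(G)$ is not contained in the unit circle.
That a contracting symmetry makes a singularity weighted homogeneous is a
known local phenomenon, see \cite{FR14} and \cite{Mor24}. The point here is
that the basin is the whole plane.

\begin{prop}\label{prop:contr}
If $|k(F)|<1$ for some $F\in G$, then there is a homogeneous chart
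$L\in\Aut(\C^2)$.
\end{prop}

\begin{proof}
By the Poincar\'e--Dulac theorem, the semisimple part of $F$ is
$(\lambda_1x,\lambda_2y)$ in suitable formal coordinates. The Jordan
decomposition on each space of jets shows that $\Phi$ is an eigenfunction of
the semisimple part, with eigenvalue $k(F)$. Lemma~\ref{lem:monomials},
applied to the weights $-\log|\lambda_1|$ and $-\log|\lambda_2|$, gives
$|\lambda_1|,|\lambda_2|<1$.

Let $\Omega$ be the basin of $0$. There is a biholomorphism
$L\colon\Omega\to\C^2$ conjugating $F$ to its polynomial normal form
$\tilde F$, which has constant Jacobian and diagonal semisimple part (see
\cite[Appendix]{RR88}). By Lemma~\ref{lem:monomials} again,
$P=\Phi\circ L^{-1}$ is a weighted homogeneous polynomial. Near $0$ we have
$L_*\mu=|h|^2|P|^{-2c}dV$ for a holomorphic unit $h$. By
Proposition~\ref{prop:eigen}, $|h\circ\tilde F|/|h|$ is constant, hence equal
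to $1$. As $\tilde F$ is contracting, $h$ is constant. So $L$ is a
homogeneous chart, and it remains to show $\Omega=\C^2$.

We claim that $\Omega\cap Y$ is closed in $Y$. Suppose that
$z_j\in\Omega\cap Y$ tends to $z_0\in Y\setminus\Omega$, and put
$t_j=\Phi(z_j)$ for $j\ge0$. Then $L(z_j)\to\infty$. Identify $\{P=t_j\}$
with $\{P=t_0\}$ by maps $D_{\tau_j}$ with $\tau_j\to1$. Along a subsequence,
$L(z_j)$ tends to a puncture of this affine curve. By Lemma~\ref{lem:chart}
the form $\sigma$ is square integrable, so it extends holomorphically to the
puncture. Small circles around the puncture therefore give simple loops
$\ell_j\subseteq Y_{t_j}\cap\Omega$ through $z_j$ whose lengths tend to $0$.

For large $j$, the loop $\ell_j$ lies in a plaque of a fixed box around
$z_0$, and so bounds a disc in $Y_{t_j}$. Since $F^n\to0$ uniformly on
$\ell_j$, the maximum principle shows that this disc lies in $\Omega$. Hence
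a loop around a puncture of $\{P=t_j\}$ is contractible in that curve, and
the component containing it is isomorphic to $\C$. But $\C$ has no non-zero
square integrable holomorphic $1$-form. This proves the claim.

As $Y$ is connected, $Y\subseteq\Omega$. Every point of $\C^2$ is the centre
of an affine disc with boundary in $Y$, so $\Omega=\C^2$ by the maximum
principle.
\end{proof}

\section{Rotations}\label{sec:rot}

In this section we assume that $k(G)$ is an infinite, hence dense, subgroup
of the unit circle. No arithmetic condition is available, and we use the
finite area of the level curves in its place.

Let $\mathcal B$ be the open $G$-invariant set of points near which the
family $G$ is uniformly bounded. Call a relatively open $G$-invariant set
$W\subseteq Y[R]$ \emph{small} if $\area(W\cap Y_t)<\infty$ for some $t$ with
$|t|=R$. Call $R>0$ \emph{good} if $Y[R]$ is small. By (a), almost every $R$
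is good.

A lower semicontinuous function on a circle that is invariant under a dense
group of rotations is constant. By (b) and (c), for every relatively open
$G$-invariant $V\subseteq Y[R]$,
\begin{equation}\label{eq:constant}
\area(V\cap Y_t)\text{ is the same for all }t\text{ with }|t|=R.
\end{equation}

\begin{lem}\label{lem:compact}
If $W$ is small and $K\subseteq W$ is compact, then
$GK=\bigcup_{F\in G}F(K)$ is relatively compact in $W$.
\end{lem}

\begin{proof}
For $z\in W$, let $r(z)$ be the supremum of the radii of the embedded flat
discs centred at $z$ in $W\cap Y_{\Phi(z)}$. These discs are traced out by
the local flow of $\partial/\partial s$, so they vary continuously with $z$.
Thus $r$ is positive, lower semicontinuous and $G$-invariant.

Choose $\rho>0$ with $r>2\rho$ on $K$, and let $V=\{r>\rho\}$. By
\eqref{eq:constant}, the area of $V\cap Y_t$ is a finite constant. By Dini's
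theorem the limit in (c) is then uniform. So there is a compact set
$K'\subseteq V$ with
\[
\area\bigl((V\setminus K')\cap Y_t\bigr)<\pi\rho^2\qquad\text{for all }|t|=R.
\]
For $z\in GK$, the flat disc of radius $\rho$ around $z$ lies in $V$, and so
it meets $K'$. Therefore $GK$ lies in the union of the closed flat discs of
radius $\rho$ centred in $K'$. This union is a compact subset of $W$.
\end{proof}

The next lemma passes from the real hypersurface $Y[R]$ to a full
neighbourhood.

\begin{lem}\label{lem:bounded}
Every small set $W\subseteq Y[R]$ is contained in $\mathcal B$.
\end{lem}

\begin{proof}
For $z,w\in W$, write $z\prec w$ if there is a non-constant path in $W$ from
$z$ to $w$ along which $\arg\Phi$ is strictly increasing. This relation is
transitive and $G$-invariant. Every point of $W$ has a neighbourhood in $W$
that is the product of a plaque and a short arc. In such a neighbourhood
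$z\prec w$ holds whenever $\Phi(w)$ comes after $\Phi(z)$ on the arc. It
follows that the relation is open.

Fix $z\in W$. We first show $z\prec z$. The orbit $Gz$ is relatively compact
in $W$ and $\Phi(Gz)$ is infinite. So two of its points with different values
of $\Phi$ lie in one product neighbourhood, and $z\prec F(z)$ for some
$F\in G$. The set $O=\{w\mid z\prec w\prec F(z)\}$ is open and non-empty. By
\eqref{eq:constant}, the product of area and arc length is a finite invariant
measure on $W$. So there are $w\in O$ and $n\ge2$ with $F^n(w)\in O$. Then
\[
F(z)\prec F^n(z)\prec F^n(w)\prec F(z),
\]
and hence $z\prec z$.

We thus have a continuous loop $\gamma\colon S^1\to W$ with $\gamma(1)=z$ and
$\Phi(\gamma(\zeta))=\Phi(z)\zeta^m$ for some $m\ge1$. Choose a
$\C^2$-valued Laurent polynomial $v$ with
$d\Phi_{\gamma(\zeta)}(v(\zeta))\ne0$ on $S^1$. Then approximate $\gamma$
uniformly by a Laurent polynomial $\tilde\gamma$ with $\tilde\gamma(1)=z$. If
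the approximation is close enough, the equation
\[
\Phi\bigl(\tilde\gamma(\zeta)+b+\lambda v(\zeta)\bigr)=\Phi(z+b)\,\zeta^m
\]
has a unique small solution $\lambda$ for all $b\in\C^2$ near $0$ and all
$\zeta$ in a fixed annulus around $S^1$. This solution is holomorphic in
$(b,\zeta)$ and vanishes for $\zeta=1$. We obtain a holomorphic family of
annuli $\gamma_b$ in $Y$ with
\[
\gamma_b(1)=z+b,\qquad \Phi(\gamma_b(\zeta))=\Phi(z+b)\,\zeta^m.
\]

Take good radii $R_1<R<R_2$ close to $R$. For small $b$, the part of
$\gamma_b$ on which $R_1\le|\Phi|\le R_2$ is a compact annulus through $z+b$.
Its boundary lies in a compact subset of $Y[R_1]\cup Y[R_2]$ independent of
$b$. There $G$ is uniformly bounded by Lemma~\ref{lem:compact}, and the
maximum principle gives $z\in\mathcal B$.
\end{proof}

\begin{lem}\label{lem:siegel}
The origin lies in $\mathcal B$. Its component $\Omega$ in $\mathcal B$
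carries a homogeneous chart $L$ and a continuous action $(A_\tau)_{|\tau|=1}$
of the circle by biholomorphisms, such that $L\circ A_\tau=D_\tau\circ L$ and
\begin{equation}\label{eq:series}
A_\tau(z)=\sum_{n\ge1}a_n(z)\,\tau^n
\end{equation}
as a Fourier series, with holomorphic $a_n\colon\Omega\to\C^2$.
\end{lem}

\begin{proof}
Let $\Delta\subseteq B$ be a closed affine disc centred at $0$ with
$\Delta\cap\Gamma=\{0\}$. Choose a good $R$ with $|\Phi|>R$ on
$\partial\Delta$. For $b$ near $0$, the component of $\{|\Phi|<R\}$ in
$\Delta+b$ that contains $b$ has its boundary in the compact set
$\overline B\cap\{|\Phi|=R\}\subseteq Y[R]$. Lemma~\ref{lem:compact} and the
maximum principle give $0\in\mathcal B$.

The images under $G$ of a small ball about $0$ form a bounded invariant
domain $U$. By H.~Cartan's theorem, the closure $\overline G$ of $G$ in
$\Aut(U)$ is a compact Lie group. The homomorphism $k$ extends to a
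surjection $\overline G\to S^1$. So there is a continuous homomorphism
$\tau\mapsto A_\tau$ from $S^1$ to $\overline G$ with
\[
\Phi\circ A_\tau=\tau^\kappa\Phi,\qquad A_\tau^*\mu=\mu
\]
near $0$, for some $\kappa\ge1$.

By Vitali's theorem, a sequence in $G$ that converges on $U$ converges on
$\Omega$. Its limit is injective by Hurwitz's theorem. It maps relatively
compact open subsets of $\Omega$ to open sets on which $G$ is bounded, so it
maps $\Omega$ into itself. Hence the circle action extends to $\Omega$.

After a linear change of coordinates, $dA_\tau(0)=D_\tau$ with integer weights
$\alpha,\beta$, whose signs are still to be determined. Let $L$ be the mean
of $D_\tau^{-1}\circ A_\tau$ over the circle. Then $dL(0)=\id$ and
$L\circ A_\tau=D_\tau\circ L$. By Lemma~\ref{lem:monomials},
$\alpha,\beta>0$ and $\Phi=P\circ L$ with $P$ weighted homogeneous. Near $0$
write $L_*\mu=|h|^2|P|^{-2c}dV$ with a holomorphic unit $h$. Invariance gives
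$|h\circ D_\tau|=|h|$, hence $h\circ D_\tau=h$, and so $h$ is constant. This
proves \eqref{eq:chart}.

Let $\Lambda$ be the local inverse of $L$ at $0$. Near $0$ we have
$A_\tau=\Lambda\circ D_\tau\circ L$. So the Fourier coefficients of
$A_\tau(z)$ of index $n\le0$ vanish near $0$, and hence on $\Omega$. This
gives \eqref{eq:series} and extends $A_\tau(z)$ holomorphically to
$|\tau|<1$.

On any relatively compact subdomain of $\Omega$ containing $0$, the identity
theorem gives $A_\tau=\Lambda\circ D_\tau\circ L$ for all small $\tau$. So
$L(z)=L(z')$ implies $A_\tau(z)=A_\tau(z')$ for small $\tau$, and therefore
for $\tau=1$. Thus $L$ is injective.
\end{proof}

\begin{prop}\label{prop:rot}
In Lemma~\ref{lem:siegel} we have $\Omega=\C^2$ and $L\in\Aut(\C^2)$.
\end{prop}

\begin{proof}
Let $z_0\in Y\cap\overline\Omega$ and let $D$ be a box around $z_0$. Choose
$z_j\in\Omega\cap D$ with $z_j\to z_0$ such that the radii $R_j=|\Phi(z_j)|$
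are good. The set $D\cap Y[R_j]$ is connected, contains $z_j$, and lies in
$\mathcal B$ by Lemma~\ref{lem:bounded}. So it lies in $\Omega$, and so does
$GD\cap Y[R_j]$.

By Lemma~\ref{lem:chart}, the areas of $GD\cap Y_{\Phi(z_j)}$ are therefore
bounded. By (c), the area of $GD\cap Y_{\Phi(z_0)}$ is finite. So
$GD\cap Y[\,|\Phi(z_0)|\,]$ is small, and Lemma~\ref{lem:bounded} gives
$z_0\in\Omega$. As $Y$ is connected, $Y\subseteq\Omega$. The maximum
principle on affine discs with boundary in $Y$ now gives $\Omega=\C^2$.

To see that $L$ is onto we use the Liouville property of $\C^2$, as in
\cite{For96}. The plurisubharmonic functions $\frac1n\log|a_n|$ are locally
uniformly bounded above. Let $\psi$ be the upper semicontinuous
regularisation of their upper limit. Then $\psi\le0$ on $\C^2$, so $\psi$ is
constant.

For each $r>1$, the formula $A_\tau=\Lambda\circ D_\tau\circ L$ shows that
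\eqref{eq:series} converges for $|\tau|\le r$ and all $z$ in some
neighbourhood of $0$. So $\psi\equiv-\infty$, and \eqref{eq:series} converges
for all $\tau\in\C$ and $z\in\C^2$. The identity
$L\circ A_\tau=D_\tau\circ L$ persists. Hence $L(\C^2)$ is a neighbourhood of
$0$ that is invariant under every $D_\tau$, and so it equals $\C^2$.
\end{proof}

\section{Fixed curves and limit curves}\label{sec:end}

It remains to assemble the three cases and to deduce the corollaries.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is infinite. By Proposition~\ref{prop:kernel}, so is $k(G)$.
Proposition~\ref{prop:contr} or Proposition~\ref{prop:rot} provides a
homogeneous chart in $\Aut(\C^2)$, which we use as coordinates. Then $\Phi=P$,
and $\Gamma=\{P=0\}$ by Lemma~\ref{lem:chart}.

In particular $D_\tau\in G$ and $k(D_\tau)=\tau^\kappa$. So $G$ is generated
by $G_0$ and the maps $D_\tau$. The connected group $\{D_\tau\}$ normalises
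the finite group $G_0$, so it centralises it. The map
\[
L'=\frac1{|G_0|}\sum_{F\in G_0}dF(0)^{-1}\circ F
\]
commutes with every $D_\tau$ and satisfies $dL'(0)=\id$. It is therefore an
automorphism of $\C^2$. It conjugates each $F\in G_0$ to $dF(0)$, and
$P\circ L'^{-1}$ is again weighted homogeneous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Suppose that the one-dimensional part of the fixed set has a degenerate
singular point, which we place at $0$. As in the proof of
Theorem~\ref{thm:higher}, $dF(0)=\id$ and $k(F)=1$. By
Proposition~\ref{prop:kernel}, $F$ has finite order, so $F=\id$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fatou}]
Suppose that a closed invariant curve has a periodic degenerate singular
point. By Theorem~\ref{thm:main}, some iterate of $F$ is conjugate to a map
$D_\tau$, possibly with $\tau=1$. If $|\tau|\le1$, then $\C^2$ is a single
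recurrent Fatou component, and its limit maps all have rank $0$ or all have
rank $2$. If $|\tau|>1$, then every orbit in the Fatou set tends to infinity.
Both cases contradict the hypothesis.

Now let an irreducible closed curve $\Gamma$ contain a limit curve
$h(\Omega)$ of $F$. Since $F\circ h=h\circ F$ and $F(\Omega)=\Omega$, the
curves $F(\Gamma)$ and $\Gamma$ both contain $h(\Omega)$, so they are equal.
Then $F$ permutes the degenerate singular points of $\Gamma$. If there are
finitely many of them, they are periodic, so by the first part there are
none.
\end{proof}

\end{document}
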